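\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\av}{\operatorname{av}}
\begin{document}

\title{Superhexatics Beyond Weak Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, for a lattice model of a helium film, that the superfluid stiffness cannot jump at a hexatic transition unless two phases coexist there. The proof keeps all vortex configurations and allows any hexatic Hamiltonian. The coupling between the two orders may have any sign and strength, provided that the bare stiffness stays above the Kosterlitz-Thouless value $2T/\pi$ and the vortex fugacity is small. We also obtain bounds which tie the anomaly in the stiffness to the hexatic energy.
\end{abstract}

\maketitle

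In 1978 Halperin and Nelson predicted that a two-dimensional crystal can melt by way of a hexatic liquid, which keeps algebraic order in the directions of its bonds~\cite{hn}. Mullen, Stoof, Wallin and Girvin later proposed that a helium film can be hexatic and superfluid at once~\cite{mswg}. Using power counting and a lowest-order renormalization group, they argued that a weak coupling between the two orders is irrelevant. Both transitions of such a ``superhexatic'' would then be of Kosterlitz-Thouless (KT) type, and the superfluid stiffness would cross the hexatic transition without a jump. Later treatments also handle the coupling perturbatively~\cite{later}. In this Letter we derive the absence of a jump without expanding in the coupling.

There are three reasons to want such a derivation. First, the same atoms carry both orders, so nothing makes the coupling small. Second, an anomaly in the stiffness is a main experimental sign of spatial order in helium films~\cite{mochel}, and liquid-crystalline superfluids are still being sought on graphite~\cite{graphite}. Third, the rigorous theory of vortices does not yet reach this question. For a uniform medium it gives the KT phase~\cite{fs,mk}, the transition line~\cite{falco}, scaling limits~\cite{bpr,openai} and sharp correlation asymptotics~\cite{pw}. For independent quenched or annealed bond variables it shows that the phase survives~\cite{deg}. A film near its hexatic transition is instead a strongly correlated medium of unknown statistics, and we need to know how the stiffness depends on those statistics.

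We show below that the stiffness is a continuous function of the local statistics of the medium, so that a jump requires phase coexistence. We do not decide for which couplings the hexatic transition is itself continuous, and we do not treat the superfluid transition. After the proof we return to the experiments.

We describe the superfluid as a gas of vortices on an $L\times L$ periodic square lattice. Each bond $e$ carries a bare stiffness $J_e$ and each site $x$ a vortex core energy $E_x$, both in units of the temperature. We call $(J,E)$ the medium. It may be any local function of the dilation, the defect densities and the bond angles, and this dependence plays the role of the scalar couplings of Ref.~\cite{mswg}. Write $(u,v)=\sum_x u_xv_x$, $|u|^2=(u,u)$ and $(u,\Delta u)=\sum_e(\nabla_eu)^2/J_e$. In a given medium the vortex potential $\varphi$ has the weight
\begin{equation}
e^{-(\varphi,Q\varphi)/2}\prod_x\Theta_x(\varphi_x),\qquad
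\Theta_x(\varphi)=\sum_{q\in\mathbb Z}e^{-E_xq^2+2\pi iq\varphi}.
\label{model}
\end{equation}
The film corresponds to $Q=\Delta$, understood as the limit of $\Delta+m^2$ as $m\to0$. Brackets denote averages with this weight. The response to a transverse vector potential of wave number $k\in2\pi\mathbb Z/L$, $k>0$, is
\begin{equation}
\Upsilon(k)=L^{-2}\Big\langle\Big|\sum_xe^{ikx_1}\nabla_1\varphi_x\Big|^2\Big\rangle .
\end{equation}
In every medium the partition function is even in the vector potential. The stiffness of the coupled film is therefore exactly $T\,\E\Upsilon(k)$ at small $k$. Here $\E$ is the equilibrium average over the medium, including the reaction of the superfluid on it.

Our result is the following. \emph{Let $2/\pi<J_0\le J_1<\infty$ and $0<\delta\le1/2$. There is an $E_0$ with the following property for media with $J_0\le J_e\le J_1$ and $E_0\le E_x\le E_1$, where $E_1<\infty$ is arbitrary. Suppose that translation-invariant laws $\mu_n$ of the medium, on tori of side $L_n\to\infty$, converge locally to an ergodic law $\mu$ with the symmetry of the square lattice. Then for every sequence $k_n\to0$,}
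\begin{equation}
\E_{\mu_n}\Upsilon(k_n)\to K(\mu),
\label{main}
\end{equation}
\emph{where $K(\mu)$ depends only on $\mu$ and obeys}
\begin{equation}
\frac1{(1+\delta)\,\E_\mu J_e^{-1}}\le K(\mu)\le\E_\mu J_e .
\label{bounds}
\end{equation}
Local convergence means that averages of continuous functions of finitely many $J_e$ and $E_x$ converge. No decay of correlations is assumed.

We say that there is no phase coexistence at a temperature $T_0$ if the equilibrium law of the medium tends to one ergodic law whenever $L\to\infty$ and $T\to T_0$. Equation~(\ref{main}) then says that the limits $L\to\infty$, $k\to0$ and $T\to T_0$ give the same answer however they are taken. In particular the stiffness has the same limit from above and from below $T_0$.

The proof bounds $\Upsilon$ from both sides by averages of local functions of the medium, and then shows that the bounds meet. It has six steps, of which the first three supply tools. Constants $C$ never depend on the medium, on $L$ or on $m$.

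The first step collects identities valid for any positive definite $Q$. Let $\Psi(f)=\ln\langle e^{(f,\varphi)}\rangle$, and let $G$ be the covariance of $\varphi$. Put
\[
Z(\sigma)=\int d\varphi\,e^{-(\varphi,Q\varphi)/2}\prod_x\Theta_x(\varphi_x+\sigma_x),\qquad \Pi=-\Hess\ln Z(0).
\]
A shift of $\varphi$ gives
\begin{equation}
\Psi(Q\sigma)=\tfrac12(\sigma,Q\sigma)+\ln\frac{Z(\sigma)}{Z(0)},\qquad
G=Q^{-1}-Q^{-1}\Pi Q^{-1}.
\label{shift}
\end{equation}
The ratio $Z(\sigma)/Z(0)$ is the average of $e^{2\pi i(q,\sigma)}$ in the Coulomb gas of weight $\exp[-2\pi^2(q,Q^{-1}q)-\sum E_xq_x^2]$. Hence $\Pi$ is the covariance of $2\pi q$, and
\begin{equation}
\Psi(f)\le\tfrac12(f,Q^{-1}f),\qquad G\le Q^{-1}.
\label{gauss}
\end{equation}
In particular $\langle|\sum A_e\nabla_e\varphi|^2\rangle\le\sum J_e|A_e|^2$ when $Q\ge\Delta$.

By Poisson summation, $\Theta_x(\varphi)\propto\sum_{h\in\mathbb Z}e^{-\pi^2(\varphi-h)^2/E_x}$. Take $N$ independent copies $(\varphi^i,h^i)$ and condition on the residues $\kappa_x=\sum_ih^i_x \bmod N$. An integer vector of residue $\kappa$ is uniquely the sum of $(\kappa,0,\dots,0)$, an integer multiple of $(1,\dots,1)$, and an integer vector of zero sum. The conditional weight therefore factorizes. The field $\psi=N^{-1/2}\sum_i\varphi^i$ becomes independent of the relative field, which is the projection of $(\varphi^1,\dots,\varphi^N)$ on the space $V$ of vectors of zero sum. A second Poisson summation shows that the relative field has the weight~(\ref{model}) with
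\begin{equation}
\Theta_x(\varphi)=\sum_{q\in\mathcal L}\chi_x(q)\,e^{-E_x|q|^2+2\pi iq\cdot\varphi}.
\label{vector}
\end{equation}
Here $\mathcal L$ is the projection of $\mathbb Z^N$ on $V$, and $\chi_x$ is a character fixed by $\kappa_x$. Nonzero charges have $|q|^2\ge\zeta=1-1/N$. The weight is invariant under the group $\Gamma$ of permutations of the copies, which fixes no nonzero vector of $V$. The original field has the same properties, with $V=\mathbb R$, $\mathcal L=\mathbb Z$ and $\Gamma=\{\pm1\}$.

For $N=2$ this is the duplication used in Refs.~\cite{ginibre,rsd}, and we recall what it yields. Given $\kappa$, the fields $\psi$ and $\omega=(\varphi^1-\varphi^2)/\sqrt2$ are independent and have the same even law, with covariance $G_\kappa$. A bar will denote the average over $\kappa$, so that $\overline{G_\kappa}=G$. A change $dQ$ changes $\langle F\rangle$ by $-\frac12\langle[F(\varphi^1)-F(\varphi^2)](\psi,dQ\,\omega)\rangle$. For $F=(f,\varphi)^2$ the square bracket is $2(f,\psi)(f,\omega)$. For $F=\cosh(f,\varphi)$ it is $2\sinh[(f,\psi)/\sqrt2]\sinh[(f,\omega)/\sqrt2]$. Thus
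\begin{equation}
dG=-\overline{G_\kappa\,dQ\,G_\kappa},\qquad \Psi\ \text{and}\ G\ \text{decrease as}\ Q\ \text{increases}.
\label{mono}
\end{equation}
Also $e^{\Psi(f+f')+\Psi(f-f')}=\overline{\langle e^{\sqrt2(f,\psi)}\rangle_\kappa\langle e^{\sqrt2(f',\psi)}\rangle_\kappa}$. The Schwarz inequality gives $2\Psi(f+f')+2\Psi(f-f')\le\Psi(2f)+\Psi(2f')$, and expansion in $f-f'$ gives
\begin{equation}
\Hess\Psi(f)\ge G\quad\text{for all }f .
\label{convex}
\end{equation}

The second step shows that vortices are bound, uniformly in the medium. Fix $N$ so that $\pi\zeta J_0>2$. We consider a torus, a free box, or a box with $\varphi$ pinned to zero on its boundary, of side $L\ge1/m$, with $Q=\Delta+m^2$. In a free box of side $M/m$ we also allow
\begin{equation}
Q_s=\Delta+m^2B_1+sm^2(1-B_1),\qquad0\le s\le2,
\label{Qs}
\end{equation}
where $B_1$ is the projection on constants. We claim that there are $\alpha,\gamma>0$ and $E_0$, independent of $M$, such that for small $m$
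\begin{equation}
|(\sigma,\Pi\sigma)|\le\delta\|\sigma\|^2,\qquad
\|\sigma\|^2\equiv(\sigma,\Delta\sigma)+m^{2+\alpha}|\sigma|^2 .
\label{bound}
\end{equation}
This holds for the original field and for the relative field at every $\kappa$. For the original field with $Q=\Delta+m^2$ we claim also that
\begin{equation}
|(f,Gf')|\le Cm^{-2}|e^{\eta}f|\,|e^{-\eta}f'|\quad\text{whenever }|\nabla\eta|\le\gamma m .
\label{decay}
\end{equation}
In the case~(\ref{Qs}), how small $m$ must be depends on $M$. We take it so small that $\|u\|^2\le2\|u\|_Q^2\equiv2(u,Qu)$, as the Poincar\'e inequality permits.

To prove the claims we adapt the expansion of Fr\"ohlich and Spencer~\cite{fs}, which Marchetti and Klein carried to the KT threshold in a uniform medium~\cite{mk}. Fix $0<p\le1$ with $p<\pi\zeta J_0-2$, and set $\alpha=p/4$ and
\[
\ell_0=1,\quad\ell_{j+1}=b_j\ell_j,\quad b_j=2^jb,\quad r_j=\ell_{j+1}/80,\quad\epsilon_j=\epsilon_0\ell_j^{-p}.
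\]
We choose $b$ large, then $\epsilon_0$ small, and then $E_0$ large. Since $\ell_j$ outgrows every power of $b_j$, we can keep $\epsilon_j$ below any fixed negative power of $b_j$ for all $j$.

A molecule consists of a set of sites $S$, charges $q_x\in\mathcal L$ on $S$, a phase $\vartheta$, an activity $z\ge0$, and a $V$-valued function $\beta$ of zero sum. The support of $\beta$ and its neighboring sites lie in $S$ and avoid the pinned boundary. Then $\rho=2\pi q-Q\beta$ is supported in $S$, and $\sum\rho=2\pi\sum q$. The molecule stands for the factor
\[
1+zF,\qquad F=\frac1{|\Gamma|}\sum_{g\in\Gamma}\cos[\vartheta+(\rho,g\varphi)+2\pi(q,g\sigma)] .
\]
Its size is $\xi=\sum|q_x|+(\beta,\Delta\beta)^{1/2}+m^{1-\alpha/2}|\beta|$, and its weight is $w=ze^\xi$.

At each stage $j$ with $\ell_j\le m^{-1+\alpha/2}$, we write $Z(\sigma)$ as a convex combination of Gaussian integrals of products of molecules, with coefficients independent of $\sigma$. The molecules in each product are of two kinds.
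\begin{itemize}
\item An \emph{active} molecule has a label $t\ge1$. It lies within $\ell_j$ of a tree of length at most $t\ell_j$, and $w\le\epsilon_j^{\,t}$. Active molecules are at least $\ell_j/80$ apart.
\item A \emph{frozen} molecule has a level $i<j$, diameter at most $4\ell_i$, and $w\le\epsilon_i^{1/2}$. It is neutral or lies within $\ell_{i+1}$ of the pinned boundary. Frozen molecules of level $i$ are more than $3r_i$ apart.
\end{itemize}
For $j=0$ we write each $\Theta_x$ as a convex combination of one-site molecules, with coefficients proportional to $e^{-|q|}$, $q\ne0$. Their weights are at most $Ce^{2|q|-E_0|q|^2}\le\epsilon_0$.

To pass to the next stage we merge molecules. Choose $\lambda_i>0$ with $\sum\lambda_i\le1/2$, and put $\lambda_I=\prod_{i\in I}\lambda_i$ for nonempty $I$. Then $\sum_I\lambda_I<1$, and
\[
\prod_i(1+z_iF_i)=1-\sum_I\lambda_I+\sum_I\lambda_I\Big[1+\prod_{i\in I}\frac{z_i}{\lambda_i}F_i\Big].
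\]
By the product formula for cosines, $\prod_{i\in I}F_i$ is an average of functions $F$ with data $(q,\beta)=\sum_{i\in I}\pm g_i(q_i,\beta_i)$. A merge thus replaces a family by at most one molecule in each term. That molecule occupies the union of a subfamily $I$, and its weight is at most $\prod_{i\in I}w_i/\lambda_i$.

Divide the lattice into tiles with sides between $r_j/2$ and $r_j$, and assign each active molecule to a tile that it meets. Merge the at most $Cb_j^2$ molecules of each tile, using $1/\lambda_i=Cb_j^2$. Call a molecule simple if it consists of a single old molecule with $t<2$. Next enlarge each tile by $3r_j$. Go through the enlarged tiles in turn, merging all active molecules that currently meet the tile. There are at most $Cb_j^2$ of them, and at most $C$ are simple. We may therefore use $1/\lambda_i=C$ for simple molecules and $Cb_j^2$ for the others. At the end, distinct molecules are more than $3r_j$ apart.

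A surviving molecule that is not simple is made of old ones whose labels have a sum $\tau\ge2$. In each merge, charge the factor $1/\lambda_i$ to an old constituent that meets the tile. An old molecule of label $t$ is charged at most $Ct$ times. Hence
\[
w\le[(Cb_j^2)^C\epsilon_j]^\tau\le\epsilon_j^{3\tau/4}\le\epsilon_{j+1}^{\tau/2}.
\]
The old trees can be joined by fewer than $\tau$ links of length at most $10r_j$. The resulting tree has length at most $\tau\ell_{j+1}/2$, so the molecule is active at stage $j+1$ with label $\tau/2$.

A simple survivor has $w\le Cb_j^2\epsilon_j$. If it is neutral, or within $\ell_{j+1}$ of the pinned boundary, we freeze it at level $j$. Otherwise we pick $x_0\in S$ and construct a spin wave $a$. This real function will have zero sum and vanish beyond distance $r_j-1$ from $x_0$. It will equal one on $S$ and be constant on every frozen molecule. Its energy will obey
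\begin{equation}
(a,Qa)\le\frac{2\pi+o(1)}{J_0\ln b_j},
\label{wave}
\end{equation}
where $o(1)\to0$ as $b\to\infty$, uniformly in $j$.

Draw a disc of radius $6\ell_i$ about one point of each frozen molecule of level $i<j$. Let $D(x)$ be the distance from $x_0$ in the plane when travel inside these discs is free. It is constant on each disc, and $|\nabla D|\le1$. An optimal route uses each disc at most once and crosses it along a chord. If its Euclidean length is $l$, it uses at most $1+l/2r_i$ discs of level $i$. Summing the chords gives
\[
(1-C/b)|x-x_0|-C\ell_j\le D(x)\le|x-x_0| .
\]
Let $a_1$ fall linearly in $\ln D$, from one at $D\le\ell_j\ln b_j$ to zero at $D\ge r_j/\ln b_j$. Then $\int|\nabla a_1|^2\le[2\pi+o(1)]/\ln b_j$. By averaging over shifts in the unit cell, we can sample $a_1$ on a shifted lattice so that $\sum_e(\nabla_ea_1)^2$ obeys the same bound. Let $a_2$ fall linearly in $D$, from one at $r_j/4$ to zero at $r_j/2$, and sample it in the same way. Its gradient energy is $O(1)$, and $c=\sum a_1/\sum a_2=O(\ln^{-2}b_j)$. The function $a=(a_1-ca_2)/(1-c)$ has $|a|\le Cr_j/\ln b_j$, so its mass energy is $O(\ln^{-2}b_j)$. This proves~(\ref{wave}).

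The spin wave vanishes on all other active molecules and on those frozen near the boundary. The remaining frozen molecules are neutral. All other factors are therefore unchanged when $\varphi$ is shifted by $a$ times a fixed vector. Let $\beta'=\sqrt\zeta J_0(\ln b_j)\,a\,\hat q$, where $\hat q$ is the direction of the total charge. Split each cosine of $F$ into exponentials and shift $\varphi$ by $\pm ig^{-1}\beta'$. This replaces $\beta$ by $\beta+\beta'$ and multiplies $z$ by
\[
e^{-(\rho,\beta')+(\beta',Q\beta')/2}\le b_j^{-\pi\zeta J_0+o(1)} .
\]
The size grows only by $O(\sqrt{\ln b_j})$, so now $w\le\epsilon_jb_j^{-p}=\epsilon_{j+1}$. We give the molecule the label $1$ and enlarge $S$ to the disc of radius $r_j$ about $x_0$. Active molecules remain at least $r_j$ apart, which completes the induction.

Let $\ell_*$ and $\epsilon_*$ belong to the last stage. As $m\to0$ we have $\ell_*=m^{-1+\alpha/2+o(1)}$, and hence $\epsilon_*\ell_*^{-2}=o(m^{2+\alpha})$. Enclose each molecule in a square $U$. For a frozen molecule $U$ has side $C\ell_{i+1}$, and it reaches the pinned boundary if the molecule is charged. For an active one it has side $\min(Ct\ell_*,L)$. Let $\|u\|_U$ be the part of $\|u\|$ that comes from $U$, and put $[u]=\max_g\{|(\rho,gu)|+|(q,gu)|\}$. The resistance between two points of a square grows at most logarithmically with its side. Thus $[u]^2/\|u\|_U^2$ is at most $C\xi^2\ln\ell_{i+1}$ for a frozen molecule, and at most $C\xi^2[\ln(t\ell_*)+\ell_*^{-2}m^{-2-\alpha}]$ for an active one.

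A given site lies in at most $C$ squares of each frozen level, and in at most $Ct^2$ active squares with label in $[t,t+1)$. Since $z\xi^2\le w$, summation over molecules gives
\begin{equation}
\sum z[u][u']\le\delta'\|u\|\,\|u'\|,\qquad
\sum z[u][u']\le\delta'\|e^\eta u\|_Q\|e^{-\eta}u'\|_Q ,
\label{small}
\end{equation}
with $\delta'$ as small as we please. The second form is for $Q=\Delta+m^2$ and $|\nabla\eta|\le m$. It costs only an extra factor $C$ for a frozen square and $Ce^{Ct}$ for an active one.

Each term of the convex combination is invariant under $\sigma\to g\sigma$, so its gradient vanishes at $\sigma=0$. Hence $\Pi$ is an average of the corresponding matrices for single terms. For one term put $\mathcal U=-\sum\ln(1+zF)$. All second derivatives of $\mathcal U$, in $\varphi$ or $\sigma$, obey~(\ref{small}) up to a constant factor. The Helffer-Sj\"ostrand formula for covariances~\cite{hs} gives
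\[
(\sigma,\Pi\sigma')=\langle\partial_\sigma\partial_{\sigma'}\mathcal U\rangle-\langle(\partial_\varphi\partial_\sigma\mathcal U,v)\rangle,\qquad
(\mathcal A+Q+\partial_\varphi^2\mathcal U)\,v=\partial_\varphi\partial_{\sigma'}\mathcal U .
\]
Here $\mathcal A\ge0$ is minus the Langevin generator of that term, and it acts only on the $\varphi$ dependence of $v$. Pairing the second equation with $v$ gives $\langle\|v\|^2\rangle^{1/2}\le C\delta'\|\sigma'\|$, and~(\ref{bound}) follows.

For~(\ref{decay}) we use the device of Combes and Thomas~\cite{ct} and pair with $e^{-2\eta}v$ instead. For small $\gamma$,
\[
(e^{-\eta}u,Qe^\eta u)\ge\|u\|_Q^2-C\gamma^2m^2|u|^2\ge\tfrac12\|u\|_Q^2 .
\]
It follows that $|(\sigma,\Pi\sigma')|\le\|e^\eta\sigma\|_Q\|e^{-\eta}\sigma'\|_Q$, and also that $\|e^{\pm\eta}Q^{-1}f\|_Q\le2|e^{\pm\eta}f|/m$. With~(\ref{shift}) this proves~(\ref{decay}).

The third step controls quadratic observables. For a symmetric matrix $H$, let $c_4$ be the fourth cumulant of $\varphi$ contracted with $H\otimes H$. In the system of $N$ copies,
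\[
\Var(\varphi,H\varphi)=2\Tr(GH)^2+c_4,\qquad
\langle(\psi,H\omega)^2\rangle=\Tr(GH)^2+c_4/N .
\]
The field $\omega$ is one component of the relative field. Given $\kappa$, it is centered and independent of $\psi$, and its covariance is at most $2Q^{-1}$ by~(\ref{shift}) and~(\ref{bound}). The unconditioned covariance of $\psi$ is $G\le Q^{-1}$. Therefore
\begin{equation}
\Var(\varphi,H\varphi)\le N\langle(\psi,H\omega)^2\rangle\le2N\Tr(Q^{-1}H)^2 .
\label{variance}
\end{equation}
Two copies would have required $J_0>4/\pi$. Taking $N$ large is what allows us to reach the KT value.

The fourth step is the upper bound, which follows the subadditive method of homogenization~\cite{homog}. For a massless free box of side $R$ let $K_R=R^{-2}\langle(\sum_x\nabla_1\varphi_x)^2\rangle$. Fill the torus with such boxes, up to a fraction $O(R/L)$, and write $\av$ for the mean over them. Replace $e^{ikx_1}$ by a constant in each box and by zero on all other bonds. The error is controlled by~(\ref{gauss}). By~(\ref{mono}), deleting those other bonds from $\Delta$ can only raise the variance, and it makes the boxes independent. Thus
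\begin{equation}
\Upsilon(k)^{1/2}\le(\av K_R)^{1/2}+C\big[kR+R^{-1/2}+(R/L)^{1/2}\big].
\label{upper}
\end{equation}
The same argument applies to a large free box in place of the torus. It shows that $K(\mu)\equiv\lim_{R\to\infty}\E_\mu K_R$ exists. Writing $K$ for this limit, we have $\limsup\E_{\mu_n}\Upsilon(k_n)\le K\le\E_\mu J_e$.

The fifth step is the lower bound. Take $Q=\Delta+m^2$ and put $P=m^2G$. By~(\ref{shift}), (\ref{gauss}) and~(\ref{bound}),
\begin{equation}
0\le1-P\le(1+\delta)\frac{\Delta}{\Delta+m^2}+m^\alpha .
\label{P}
\end{equation}
The weight~(\ref{model}) has even one-site factors and ferromagnetic pair couplings. By the Griffiths inequalities~\cite{ginibre}, the entries $P_{xy}$ are nonnegative and increase with those couplings. Applying~(\ref{decay}) to pairs of squares of side about $1/m$ then gives
\begin{equation}
\sum_{x,y}P_{xy}\,(m|x-y|)^4\le CL^2 .
\label{moment}
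\end{equation}
Define $d_m=(m^2/2L^2)\sum_{x,y}P_{xy}(x_1-y_1)^2$, using shortest distances on the torus.

Let $G_m(k)$ be the diagonal element of $G$ in the normalized plane wave $e^{ikx_1}/L$, and let $\Sigma_m(k)=1/G_m(k)-m^2$. Equation~(\ref{mono}) and the Schwarz inequality give $-\partial G_m/\partial m^2\ge G_m^2$. So $\Sigma_m(k)$ increases with $m$, starting from $\Sigma_0(k)=4\sin^2(k/2)/\Upsilon(k)$. Equations~(\ref{P}) and~(\ref{moment}) give
\[
1-m^2G_m(k)=d_mk^2/m^2+O(m^\alpha+k^4/m^4).
\]
For $k$ within a fixed factor of $m^{1+\alpha/4}$ this means that $\Sigma_m(k)/k^2=d_m+O(m^{\alpha/2})$.

Now fix a small $k$ and let $m_k^{1+\alpha/4}=k$. Suppose that $m_k\le m'\le m\le2m'$. Comparing $\Sigma_{m'}$ with $\Sigma_m$ at a multiple of $k$ of order $m^{1+\alpha/4}$, we find $d_{m'}\le d_m+Cm^{\alpha/2}$. These errors form a geometric series. Hence, for all small $m\ge m_k$,
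\begin{equation}
1/\Upsilon(k)\le d_m+Cm^{\alpha/2}.
\label{dyson}
\end{equation}
Inserting the plane wave in~(\ref{P}) at $m=m_k$ also bounds $1/\Upsilon(k)$ by $1+\delta$ times the mean of $1/J_e$ over horizontal bonds, plus $o(1)$. Together with the fourth step this proves~(\ref{bounds}), so $K>0$.

To make $d_m$ local, take $m=M/R$ with $M$ large and use the same boxes of side $R$. Let $P^{\rm p}$ and $P^{\rm f}$ be the kernels of a pinned and a free box. Pinning amounts to removing the pair couplings between the interior and the boundary. So $P^{\rm p}\le P$ and $P^{\rm p}\le P^{\rm f}$, entry by entry. In a pinned box,
\[
\Big(1,\frac{\Delta}{\Delta+m^2}1\Big)=\min_v\big\{|1-v|^2+m^{-2}(v,\Delta v)\big\}\le CR^2/M,
\]
as we see by letting $v$ rise from zero to one over a distance $1/m$. By~(\ref{P}), the nonnegative entries of $P-\bigoplus P^{\rm p}$ therefore sum to at most $CL^2(M^{-1}+m^\alpha+R/L)$. The Schwarz inequality and~(\ref{moment}) bound their contribution to $d_m$.

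In a free box, let $u_x$ be the coordinate $x_1$ measured from the center, and define
\[
I_{R,M}=\frac{m^2}{R^2}\,(u,(1-P^{\rm f})u)
=\frac{m^2}{2R^2}\sum_{x,y}P^{\rm f}_{xy}(x_1-y_1)^2+\frac{m^2}{R^2}\,(u^2,(1-P^{\rm f})1).
\]
Since $|(1-P^{\rm f})1|^2\le(1,(1-P^{\rm f})1)\le m^\alpha R^2$, the last term is at most $M^2m^{\alpha/2}$ in size. Collecting these estimates, we obtain for small $k$
\begin{equation}
1/\Upsilon(k)\le\av I_{R,M}+C\big[M^{-1/2}+M^2m^{\alpha/2}+(R/L)^{1/2}\big].
\label{lower}
\end{equation}
Like $K_R$, the quantity $I_{R,M}$ is a continuous function of the medium in one box. It lies between $0$ and $M^2$.

The sixth step shows that~(\ref{upper}) and~(\ref{lower}) meet. We fix $M$ and prove that, along a subsequence of powers of two,
\begin{equation}
\limsup_{R\to\infty}I_{R,M}\le1/K\quad\text{for $\mu$-almost every medium}.
\label{meet}
\end{equation}
We work in the free box with the forms~(\ref{Qs}), and write $\langle\cdot\rangle_s$ for the average with $Q_s$. For a piecewise linear vector field $A$ on the unit square put
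\[
X(A)=R^{-1}\sum_xA(x/R)\cdot\nabla\varphi_x,\qquad\Psi_R(A)=\ln\langle e^{X(A)}\rangle_0 .
\]

Cut the box into smaller ones of fixed side $R'$. Let $A'$ approximate $A$ by a constant in each of them and vanish on the other bonds. H\"older's inequality gives
\[
\Psi_R(A)\le(1-\epsilon)\Psi_R\Big(\frac{A'}{1-\epsilon}\Big)+\epsilon\,\Psi_R\Big(\frac{A-A'}\epsilon\Big).
\]
By~(\ref{gauss}) the last term is $O(1/\epsilon R')+o(1)$. By~(\ref{mono}) we may drop the mass and the cut bonds in the first term. Each small box then contributes half its variance, up to $O(R^{-4})$. Average over the $R'^2$ positions of the grid, and apply the ergodic theorem and the square symmetry of $\mu$. Letting $R\to\infty$, $R'\to\infty$ and $\epsilon\to0$ in turn, we find almost surely
\begin{equation}
\limsup_{R\to\infty}\Psi_R(A)\le\frac K2\int|A|^2 .
\label{laplace}
\end{equation}

The same bound holds in the massless box. There~(\ref{convex}) shows that the logarithm for the constant field $A=e_1$ is at least $K_R/2$. So $\limsup K_R\le K$ almost surely. Since $K_R$ is bounded and its mean tends to $K$, we have $K_R\to K$ almost surely along a subsequence. We fix such a medium from now on.

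The variance of $X(e_1)$ in $\langle\cdot\rangle_0$ also tends to $K$. Indeed, the massless gas is the gas of $Q_0$ conditioned to be neutral. By~(\ref{bound}) with $\sigma=1$, neutrality fails with probability at most $M^2m^\alpha\to0$. Equation~(\ref{shift}) at imaginary $\sigma$ bounds the gas average of $e^{2\pi(q,\sigma)}$ by $e^{(\sigma,Q_0\sigma)/2}$. For the $\sigma$ that represents $X(e_1)$ this is bounded, so the conditioning changes $(\sigma,\Pi\sigma)$ by $o(1)$.

Divide the box into $n\times n$ equal blocks, with $n$ a power of two, and let $B_n$ be the projection on block averages. The difference of two neighboring block averages is $X(A)$ for a tent-shaped field $A$. By~(\ref{gauss}), along a further subsequence these differences and $X(e_1)$ converge jointly in law, and $\Psi_R$ converges to a limit $\Psi_\infty$ on the span of the corresponding fields. The function
\[
t\mapsto\Psi_\infty(A+te_1)-\frac K2\int|A+te_1|^2
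\]
is convex by~(\ref{convex}) and nonpositive by~(\ref{laplace}). It is therefore constant:
\[
\Psi_\infty(A+te_1)=\Psi_\infty(A)+Kt\int A_1+\tfrac12Kt^2 .
\]
So, in the limit, shifting $\varphi$ by $-tu/R$ has the same effect on the block differences as inserting the weight $e^{-tX(e_1)/K-t^2/2K}$. The limiting law is even and $\cosh\ge1$. Hence any even, bounded, continuous function $F\ge0$ of the block differences obeys
\begin{equation}
\langle F(\varphi-tu/R)\rangle_0\ge e^{-t^2/2K}\langle F(\varphi)\rangle_0-o(1).
\label{tilt}
\end{equation}

We must extend~(\ref{tilt}) to the mass term, which involves all scales. Let $Y(\varphi)$ be $m^2|(1-B_1)\varphi|^2$ minus its mean in $\langle\cdot\rangle_0$. Define $Y_n$ in the same way, with $B_n-B_1$ in place of $1-B_1$. The $i$th largest eigenvalue of $(1-B_n)Q_s^{-1}(1-B_n)$ is at most $CR^2\min(n^{-2},i^{-1})$. This follows from the Poincar\'e inequality in each block and from the spectrum of the lattice Laplacian. Equation~(\ref{variance}) then gives
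\[
\Var_s(Y-Y_n)\le CM^4/n^2,\qquad\Var_sY\le CM^4,\qquad0\le s\le2 .
\]
The first bound shows that $Y_n\to Y$ in mean square as $n\to\infty$, uniformly in $R$. The same holds after the shift, because $|(1-B_n)u|\le C|u|/n$. The second bound controls the second derivative of $\ln\langle e^{-sY/2}\rangle_0$, and shows that $\langle e^{-Y}\rangle_0$ is bounded.

Apply~(\ref{tilt}) to $F=\min(e^{-Y_n/2},\Lambda)$. Let $R\to\infty$, then $n\to\infty$, and then $\Lambda\to\infty$. Since $\langle e^{-Y/2}\rangle_0\ge1$, we obtain
\[
\liminf_{R\to\infty}\frac{\langle e^{-Y(\varphi-tu/R)/2}\rangle_0}{\langle e^{-Y(\varphi)/2}\rangle_0}\ge e^{-t^2/2K}.
\]
The ratio equals $e^{-t^2m^2|u|^2/2R^2}\langle e^{tm^2(u,\varphi)/R}\rangle_1$. By~(\ref{gauss}) this is $1-\frac12I_{R,M}t^2+O(t^4)$, uniformly in $R$. Letting $t\to0$ proves~(\ref{meet}).

Finally, average~(\ref{lower}) over the medium and pass to the limit law $\mu$ at fixed $R$ and $M$. Then let $R\to\infty$, using~(\ref{meet}) and Fatou's lemma, and let $M\to\infty$. The upper limit of $\E_{\mu_n}[1/\Upsilon(k_n)]$ is at most $1/K$. Jensen's inequality gives $\liminf\E_{\mu_n}\Upsilon(k_n)\ge K$, and the proof of~(\ref{main}) is complete.

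We now compare this result with experiment and with the earlier theory. Third sound in submonolayer films shows an anomaly at about half the superfluid transition temperature~\cite{mochel}, which has been described as sharp but continuous~\cite{later}. Within our model, such continuity does not imply a weak coupling. Nor does it single out a hexatic, since the proof applies to any continuous ordering of the medium. A true step, on the other hand, would establish a first-order transition.

The size of the anomaly follows from~(\ref{bounds}). Suppose that $J_e=\bar J+\lambda\varepsilon_e$, where $\varepsilon_e$ is the bounded hexatic energy of the bond. Then
\[
K=\bar J+\lambda\,\E\varepsilon_e+O(\lambda^2)+O(\delta).
\]
The stiffness thus follows the integrated specific heat of the hexatic, with either sign. This is the behavior anticipated in Ref.~\cite{mswg}, here obtained with controlled errors.

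The restrictions should be kept in mind. We have not estimated $E_0$, which depends on $J_0$ and $J_1$, and real films need not have so small a fugacity. The lattice is fixed, so defects act only through $J_e$ and $E_x$. Absence of coexistence must come from the hexatic model. It is known, for example, when the bond angles form a nearest-neighbor XY model that drives the superfluid without recoil. That model has a single translation-invariant Gibbs state at every temperature, including its KT point~\cite{bfl}. With recoil included, we have proved the alternative that either phases coexist or the stiffness is continuous.

The same analysis applies to other systems. The medium need not be in equilibrium, so~(\ref{main}) covers the Coulomb-gas description of Josephson arrays with correlated frozen couplings. The two orders may also be exchanged. Under the same assumptions on disclinations, a hexatic whose bare Frank constant stays above $72T/\pi$ has a stiffness that is continuous across a continuous superfluid transition.

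In conclusion, the stiffness of a dilute vortex gas depends continuously on the local statistics of an ergodic medium, for all bare stiffnesses above the KT value. The smooth passage of the superfluid stiffness through the hexatic transition is therefore not a special feature of weak coupling, and it can fail only where phases coexist.

\end{document}
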